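\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{remark}{\medskip\noindent\underline{\it Remark:\/} }{\medbreak}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}

\title{Group integrals, increasing subsequences and Painlev\'e V,
by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Permutations, involutions and words without long increasing subsequences
are counted by integrals over the orthogonal and unitary groups. The main
theorem of Adler and van Moerbeke \cite[Theorem 0.1]{AvM} characterizes each
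of these integrals by an equation of Painlev\'e V type and an initial
condition. Their proof introduces infinitely many time variables and
combines the KP and two-Toda equations with Virasoro constraints. This paper
gives a proof which uses only the variable already present, and which
handles all the groups by the same computation.

The proof rests on two observations:
\begin{description}
\item[(a)] Each integral is a Hankel determinant $\tau_n(x)$ for a weight
$e^{xz}\rho(z)$. One integration by parts gives a second order equation for
$\tau_{n+1}/\tau_n$, which is {\sl linear} once $\tau_n$ is regarded as
known.
\item[(b)] After multiplication by suitable powers of $x$, the ratios
$\tau_{n+1}/\tau_n$ and $\tau_{n-1}/\tau_n$ satisfy equations which
{\sl differ by one sign}. This pair has two immediate first integrals, and
the Painlev\'e equation is the identity $(A+B)^2=(A-B)^2+4AB$.
\end{description}

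Write $S_m$ for the set of permutations of $m$ letters, $S^0_{2m}$ for the
set of involutions of $2m$ letters without fixed points, and $S_{m,k}$ for
the set of words of length $m$ in the letters $1,\dots,k$. In each case
$\sigma(\pi)$ is the greatest length of a weakly increasing subsequence of
$\pi$.

{\sl Notation}: $O(m)_\pm$ is the component of $O(m)$ on which
$\det M=\pm1$, and $E$ is the average for Haar measure, normalized to mass
one on the group or component indicated. A {\em solution} of a differential
equation is a power series at $x=0$ which satisfies it after denominators
are cleared. As in \cite{AvM}, uniqueness refers to power series.

\begin{theorem}\label{main}
Let $\ell\ge0$ and $k\ge1$ be integers. Near $x=0$,
\begin{align*}
\mbox{\bf (i)}\quad&
2\sum_{m\ge0}\frac{x^{2m}}{(2m)!}\,
\#\{\pi\in S^0_{2m}\mid\sigma(\pi)\le\ell+1\}=I^+(x)+I^-(x),\\
&\qquad I^\pm(x):=E_{O(\ell+1)_\pm}e^{x\Tr M}
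=\exp\int_0^x\frac{f^\pm(u)}{u}\,du,\\
\mbox{\bf (ii)}\quad&
\sum_{m\ge0}\frac{x^m}{(m!)^2}\,\#\{\pi\in S_m\mid\sigma(\pi)\le\ell\}=J(x),\\
&\qquad J(x):=E_{U(\ell)}e^{\sqrt x\,\Tr(M+\bar M)}
=\exp\int_0^x\log\Bigl(\frac xu\Bigr)g(u)\,du,\\
\mbox{\bf (iii)}\quad&
\sum_{m\ge0}\frac{(-x)^m}{m!}\,\#\{\pi\in S_{m,k}\mid\sigma(\pi)\le\ell\}=W(x),\\
&\qquad W(x):=E_{U(\ell)}\det(1+M)^ke^{-x\Tr\bar M}
=\exp\Bigl(\ell x+(\ell+k)\int_0^x\frac{h(u)}{u}\,du\Bigr),
\end{align*}
where $f^\pm$, $g$ and $h$ are the unique solutions of the following
versions of Painlev\'e V:
\begin{equation}\label{f}
\left\{\begin{aligned}
&f'''+\frac{f''}{x}+\frac6xf'^2-\frac4{x^2}ff'
-\frac{16x^2+\ell^2}{x^2}f'+\frac{16}xf+\frac{2(\ell^2-1)}x=0,\\
&f^\pm=x^2\pm\frac{x^{\ell+1}}{\ell!}+O(x^{\ell+2});
\end{aligned}\right.
\end{equation}
\begin{equation}\label{g}
\left\{\begin{aligned}
&g''-\frac{g'^2}2\Bigl(\frac1{g-1}+\frac1g\Bigr)+\frac{g'}x
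+\frac2xg(g-1)-\frac{\ell^2}{2x^2}\,\frac{g-1}g=0,\\
&g=1-\frac{x^\ell}{(\ell!)^2}+O(x^{\ell+1});
\end{aligned}\right.
\end{equation}
\begin{equation}\label{h}
\left\{\begin{aligned}
&h'''-\frac{h''^2}2\Bigl(\frac1{h'+1}+\frac1{h'}\Bigr)+\frac{h''}x
+\frac{2(\ell+k)}xh'(h'+1)\\
&\qquad-\frac{\bigl((x-\ell)h'-h-\ell\bigr)\bigl((2h+x+\ell)h'+h+\ell\bigr)}
{2x^2h'(h'+1)}=0,\\
&h=-x+(-1)^\ell\binom{k+\ell-1}{\ell}\frac{x^{\ell+1}}{(\ell+1)!}
+O(x^{\ell+2}).
\end{aligned}\right.
\end{equation}
\end{theorem}

\begin{remark}
Parts (i) and (ii), the integral $W$ and all three differential equations
are exactly those of \cite{AvM}. In the preprint of \cite{AvM}, part (iii)
has $x^m$ in place of $(-x)^m$, together with the expansion of $h$
corresponding to that sign. This slip has to be corrected; Appendix 2
explains why, and shows that Theorem \ref{main} covers both sign conventions.
\end{remark}

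The counting identities in (i), (ii) and (iii) are due to Rains \cite{R},
Gessel \cite{G} and Tracy--Widom \cite{TW2} respectively; see also
Baik--Rains \cite{BR}. Equation (\ref{g}) was obtained by Hisakado \cite{H}
and by Tracy and Widom \cite{TW1} from the discrete Painlev\'e II recursion.
That route is short, but it is special to (ii); for words, \cite{TW2} needs a
much larger system of recursions. Equation (\ref{f}) first appeared in
\cite{AvM}. Forrester and Witte \cite{FW} reach all three integrals through
Okamoto's Hamiltonian theory of Painlev\'e III and V and its B\"acklund
transformations. The closest elementary treatment is that of Basor, Chen and
Ehrhardt \cite{BCE}, for the Jacobi weight underlying (i). It uses ladder
operators, their three compatibility conditions, five resulting difference
relations and two coupled Riccati equations, first for positive exponents
and then by continuation.

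Here the three equations come from one statement, which is proved from
scratch in Section 2. Let $\rho$ be a weight on a contour $\Gamma$ such that
\begin{equation}\label{pearson}
P(z)\rho'(z)=(az+b)\rho(z),\qquad P(z)=z^2+c_1z+c_0.
\end{equation}
Assume either that $\Gamma$ is a circle on which $\rho$ is smooth, or that
$\Gamma$ is a compact interval, $\rho$ is integrable and smooth inside it, and
$P\rho\to0$ at its ends. Put
\begin{equation}\label{tau}
\la q\ra:=\int_\Gamma q(z)e^{xz}\rho(z)\,dz,\qquad
\tau_n(x):=\det\bigl(\la z^{i+j}\ra\bigr)_{0\le i,j<n},\qquad\tau_0:=1.
\end{equation}

\begin{theorem}\label{master}
Let $n\ge1$ and $\tau_n(0)\ne0$. Define
$$H=x\frac{\tau_n'}{\tau_n},\qquad r=H'-H'(0),\qquad
w=xH'-H=\int_0^xu\,r'(u)\,du,$$
and the constants $N=2n+a$ and $\kappa=b-ac_1+2H'(0)$. Then
\begin{equation}\label{sigma}
(xr')^2=(Nr-c_1w)^2
-4w\Bigl(r^2+\kappa r+c_0w+\frac{N^2-1}2\,r'(0)\Bigr).
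\end{equation}
\end{theorem}

For the weights in question, (\ref{sigma}) is a known form of the Painlev\'e
equation \cite{TW2,FW,BCE}; the contribution here is its derivation. Several
ingredients of that derivation also have a history. The integration by parts
is one of the two Laguerre--Freud equations; see Magnus \cite{Mag}. Taking
$\tau_{n\pm1}/\tau_n$ as unknowns is the Toda--AKNS point of view. Rumanov
\cite{Ru1,Ru2} applied it to gap probabilities, and he too eliminates the
two ratios by means of their product and their Wronskian. A final
multiplication of two relations also occurs in \cite{BCE}. What I have not
seen elsewhere is the normalization in Lemma \ref{pair}. It reduces the
elimination to two lines, so that no hierarchy, Lax pair, ladder operator or
B\"acklund transformation is needed.

\medskip
The {\bf plan of the proof} is
$$
\left\{\begin{array}{c}\mbox{group}\\ \mbox{integrals}\end{array}\right\}
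\stackrel{\S1}{\Longrightarrow}
\left\{\begin{array}{c}\mbox{determinants (\ref{tau})}\\
\mbox{with }N=\ell\end{array}\right\}
\stackrel{\S2}{\Longrightarrow}(\ref{sigma})
\stackrel{\S\S3,4}{\Longrightarrow}
(\ref{f}),\ (\ref{g}),\ (\ref{h}).
$$
The last arrow is a single differentiation. Beyond calculus and linear
algebra, the only results quoted are the textbook facts (A)--(D) below.
Appendix 1 puts the three equations in standard Painlev\'e form.

\section{Group integrals, tableaux and Hankel determinants}

The arguments of this section are standard (compare \cite{R,BR,AvM}) and are
included for completeness. For a partition $\lb$, let $\lb'$ be its
transpose, $s_\lb$ its Schur function, and $d_\lb=d_{\lb'}$ the number of
standard tableaux of shape $\lb$.

\begin{description}
\item[(A)] (Robinson--Schensted--Knuth; \cite[Ch.~7]{S}.) Each $\pi$ of
length $m$ has a shape $\lb$, with $|\lb|=m$ and $\lb_1=\sigma(\pi)$. There are
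$d_\lb^2$ permutations and $d_\lb s_\lb(1^k)$ words of shape $\lb$. The number
of fixed-point free involutions of shape $\lb$ is $d_\lb$ if all columns of
$\lb$ are even, and $0$ otherwise.

\item[(B)] (\cite[Ch.~I]{Mac}.) For a square matrix $M$,
$$e^{x\Tr M}=\sum_\lb\frac{d_\lb x^{|\lb|}}{|\lb|!}s_\lb(M),\qquad
\det(1+M)^k=\sum_\lb s_{\lb'}(1^k)s_\lb(M).$$
If $M$ has size $m$, only $\lb$ with at most $m$ rows contribute, and for
these $\det M\cdot s_\lb(M)=s_{\lb+(1^m)}(M)$.

\item[(C)] (Schur, Littlewood; \cite{We}, \cite[Ch.~VII]{Mac}.) The $s_\lb$
with at most $m$ rows are orthonormal on $U(m)$. For such $\lb$, the average
$E_{O(m)}s_\lb$ is $1$ if all rows of $\lb$ are even, and $0$ otherwise.

\item[(D)] (Weyl \cite{We}; see also \cite[\S1]{FW}.) For continuous $\varphi$,
$$E_{U(m)}\det\varphi(M)=
\det\Bigl(\oint_{|z|=1} z^{i-j}\varphi(z)\frac{dz}{2\pi\sqrt{-1}\,z}
\Bigr)_{0\le i,j<m}.$$
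A matrix in $O(2n)_+$, $O(2n+1)_\pm$ or $O(2n+2)_-$ has $n$ conjugate pairs
of eigenvalues, with sums $z_1,\dots,z_n\in[-2,2]$. It also has forced
eigenvalues: respectively none, $\pm1$, or both $1$ and $-1$. The $z_j$ have
joint density proportional to
$$\prod_{i<j}(z_i-z_j)^2\prod_j(2-z_j)^\alpha(2+z_j)^\beta.$$
Here $\alpha=\frac12$ if $1$ is forced and $\alpha=-\frac12$ if not, and
$\beta$ is determined in the same way by the eigenvalue $-1$.
\end{description}

The functions $I^\pm,J,W$ equal $1$ at $x=0$. So the exponential formulas of
Theorem \ref{main} hold if we {\em define}
\begin{equation}\label{def}
f^\pm=x(\log I^\pm)',\qquad g=\bigl(x(\log J)'\bigr)',\qquad
h=\frac{x(\log W)'-\ell x}{\ell+k}.
\end{equation}

\begin{proposition}\label{count}
The three counting identities of Theorem \ref{main} hold, and the functions
(\ref{def}) have the expansions stated in (\ref{f}), (\ref{g}) and (\ref{h}).
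\end{proposition}

\begin{proof}
Averaging over $O(\ell+1)_\pm$ amounts to averaging over $O(\ell+1)$ against
$1\pm\det M$. Thus (B) and (C) give
\begin{align}
I^\pm(x)&=\sum_{\lb_1,\dots,\lb_{\ell+1}\ \rm even}\frac{d_\lb x^{|\lb|}}{|\lb|!}
\ \pm\sum_{\lb_1,\dots,\lb_{\ell+1}\ \rm odd}\frac{d_\lb x^{|\lb|}}{|\lb|!},
\label{Osum}\\
E_{U(\ell)}e^{x\Tr M+y\Tr\bar M}&=\sum_\lb\frac{d_\lb^2(xy)^{|\lb|}}{(|\lb|!)^2},
\qquad
W(x)=\sum_\lb\frac{d_\lb s_{\lb'}(1^k)(-x)^{|\lb|}}{|\lb|!},\label{Usum}
\end{align}
where $\lb$ has at most $\ell+1$ rows in (\ref{Osum}) and at most $\ell$ rows
in (\ref{Usum}). Transposing $\lb$ and applying (A) proves the counting
identities.

The first sum in (\ref{Osum}) is $e^{x^2/2}+O(x^{\ell+2})$, because all
$(2m)!/(2^mm!)$ elements of $S^0_{2m}$ are counted when $2m\le\ell+1$. The
second sum starts with $\lb=(1^{\ell+1})$. In (ii) and (iii), the condition
$\sigma\le\ell$ first matters at length $\ell+1$, where it excludes one
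permutation and $\binom{k+\ell}{\ell+1}$ words. Hence, modulo $x^{\ell+2}$,
\begin{gather*}
\log I^\pm\equiv\frac{x^2}2\pm\frac{x^{\ell+1}}{(\ell+1)!},\qquad
\log J\equiv x-\frac{x^{\ell+1}}{((\ell+1)!)^2},\\
\log W\equiv-kx-\binom{k+\ell}{\ell+1}\frac{(-x)^{\ell+1}}{(\ell+1)!}.
\end{gather*}
Now substitute in (\ref{def}).
\end{proof}

\begin{proposition}\label{hankel}
Each function in the table is a nonzero constant times $\tau_n$, for a
weight satisfying the assumptions made at (\ref{pearson}). In every case
$N=2n+a=\ell$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
 & n&\Gamma&\rho&P&az+b\\ \hline
e^{(\beta-\alpha)x}I^\pm&\frac{\ell-\alpha-\beta}2&[-2,2]&
(2-z)^\alpha(2+z)^\beta&z^2-4&(\alpha+\beta)z+2(\alpha-\beta)\\
J&\ell&|z|=1&z^{-\ell}e^{1/z}&z^2&-\ell z-1\\
W&\ell&|z|=1&z^{-\ell}(1-1/z)^k&z^2-z&-\ell z+\ell+k
\end{array}
$$
\end{proposition}

\begin{proof}
In (D) there are $\alpha+\beta+1$ forced eigenvalues, with sum $\alpha-\beta$.
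Expanding the two Vandermonde determinants in the density gives the first
row. Next,
$$J(x)=E_{U(\ell)}e^{x\Tr M+\Tr\bar M},\qquad
W(x)=E_{U(\ell)}\det(1-\bar M)^ke^{x\Tr M},$$
by (\ref{Usum}) and by the substitution $M\mapsto-\bar M$ respectively.
Reversing the columns of the determinant in (D) turns $z^{i-j-1}$ into
$z^{i+j-\ell}$, which gives the other two rows. The last column is
$P\rho'/\rho$.
\end{proof}

\section{A pair of linear equations and its first integrals}

In this section $\rho$ is any weight as in (\ref{pearson}), and a prime
denotes $\partial/\partial x$, so that $\la z^j\ra'=\la z^{j+1}\ra$.

\subsection{The integration by parts}

\begin{lemma}\label{parts}
Let $m\ge0$. Where $\tau_m\ne0$, the functions $\psi_m=\tau_{m+1}/\tau_m$ and
$H_m=x\tau_m'/\tau_m$ satisfy
\begin{equation}\label{psi}
x\psi_m''+(c_1x+2m+a+2)\psi_m'+\bigl(c_0x+2H_m'+b+(2m+1)c_1\bigr)\psi_m=0.
\end{equation}
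If also $m\ge1$ and $\tau_{m-1}\ne0$, then $\psi_m=(\log\tau_m)''\,\psi_{m-1}$.
\end{lemma}

\begin{proof}
Put $s=\tau_m'/\tau_m$ and $\psi=\psi_m$. Let $p=p_m$ be the monic polynomial
of degree $m$ with $\la pz^j\ra=0$ for $0\le j<m$. Differentiating $\tau_m$
just raises the exponents in its last column by one, so Cramer's rule gives
$$p=z^m-sz^{m-1}+\cdots,\qquad \la p^2\ra=\psi.$$
Since $p'=-s'z^{m-1}+\cdots$, orthogonality yields
$$\psi'=\la zp^2\ra,\qquad \psi''=\la z^2p^2\ra-2s'\psi.$$
Comparing the two top coefficients shows that
$P\,\partial_zp-(mz+mc_1+s)p$ has degree less than $m$. Therefore
\begin{align*}
0&=\int_\Gamma\partial_z\bigl(Pp^2e^{xz}\rho\bigr)\,dz
=2\la pP\,\partial_zp\ra+\bigl\la\bigl(xP+(a+2)z+b+c_1\bigr)p^2\bigr\ra\\
&=2m\psi'+2(mc_1+s)\psi+x(\psi''+2s'\psi+c_1\psi'+c_0\psi)
+(a+2)\psi'+(b+c_1)\psi.
\end{align*}
This is (\ref{psi}), because $s+xs'=H_m'$. Finally, the derivative of
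$\la p_mp_{m-1}\ra=0$ is the classical Toda relation $\psi_m-s'\psi_{m-1}=0$.
\end{proof}

\subsection{Proof of Theorem \ref{master}}

The determinant $\tau_m$ is the Wronskian of the entire functions
$\la1\ra,\dots,\la z^{m-1}\ra$, so it vanishes identically exactly when they
are linearly dependent. As $\tau_n\not\equiv0$, also $\tau_{n-1}\not\equiv0$.
We may thus work on an interval $0<x<x_0$ on which $\tau_{n-1}\tau_n\ne0$.

\begin{lemma}\label{pair}
Put $Q=c_0x+2r+\kappa$. The functions
$$X=x^{1+N}\frac{\tau_{n+1}}{\tau_n},\qquad Y=x^{1-N}\frac{\tau_{n-1}}{\tau_n}$$
satisfy $XY=w$ and
\begin{equation}\label{XY}
\left\{\begin{aligned}
xX''-(N-c_1x)X'+QX&=0,\\
xY''+(N-c_1x)Y'+QY&=0.
\end{aligned}\right.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{parts}, $XY=x^2(\log\tau_n)''=w$. In terms of
$X_m=x^{2m+a+1}\psi_m$, equation (\ref{psi}) reads
\begin{equation}\label{Xm}
xX_m''-(2m+a-c_1x)X_m'+(c_0x+2H_m'+b-ac_1)X_m=0.
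\end{equation}
For $m=n$ this is the equation for $X=X_n$. For $Y=1/X_{n-1}$, let
$\eta=X_{n-1}'/X_{n-1}$. Then $x\eta=N-1+H-H_{n-1}$, so
$H_{n-1}'=H'-\eta-x\eta'$. With this, (\ref{Xm}) for $m=n-1$ becomes
$$x(\eta^2-\eta')-(N-c_1x)\eta+Q=0.$$
This is the equation for $Y$, since $Y'/Y=-\eta$ and $Y''/Y=\eta^2-\eta'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{master}]
We have $X'Y+XY'=w'=xr'$. So (\ref{XY}) gives
$$(X'Y-XY')'=(N-c_1x)\,r',\qquad (X'Y')'=-(c_0x+2r+\kappa)\,r'.$$
Because $xr'=w'$, both relations integrate at once:
$$X'Y-XY'=Nr-c_1w+C_1,\qquad X'Y'=-(r^2+\kappa r+c_0w+C_2).$$
The identity $(X'Y+XY')^2=(X'Y-XY')^2+4(XY)(X'Y')$ now says
\begin{equation}\label{CC}
(xr')^2=(Nr-c_1w+C_1)^2-4w\,(r^2+\kappa r+c_0w+C_2).
\end{equation}

Both sides are holomorphic at $x=0$, where $r=w=0$; hence $C_1=0$. If
$r\equiv0$, then $w\equiv0$ and (\ref{sigma}) is trivial. Otherwise write
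$r=r_jx^j+\cdots$ with $j\ge1$ and $r_j\neq0$, so that
$w=\frac j{j+1}r_jx^{j+1}+\cdots$. The coefficient of $x^{j+1}$ in (\ref{CC})
gives $r_1^2=N^2r_1^2-2r_1C_2$ if $j=1$, and $C_2=0$ if $j\ge2$. In both
cases $C_2=\frac12(N^2-1)r'(0)$.
\end{proof}

\section{The Painlev\'e equation for the orthogonal group}

\begin{proposition}\label{orth}
The function $f^\pm$ in (\ref{def}) is the unique solution of (\ref{f}).
\end{proposition}

\begin{proof}
Use the first row of Proposition \ref{hankel}, and write $f=f^\pm$. If $n=0$,
then either $\ell=0$ and $f=\pm x$, or $\ell=1$ and $f=f^-=0$. These functions
satisfy (\ref{f}).

Let $n\ge1$, so that $\ell\ge1$. We have $f=H+(\alpha-\beta)x$, and $f'(0)=0$
by Proposition \ref{count}. Hence $r=f'$, $w=xf'-f$ and $\kappa=0$. Moreover
$r'(0)=2$ if $\ell\ge2$, and $r'(0)=4$ if $\ell=1$. In either case
(\ref{sigma}) becomes
\begin{equation}\label{sigmaO}
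(xf'')^2=\ell^2f'^2-4w\,(f'^2-4w+\ell^2-1).
\end{equation}
Differentiate, using $w'=xf''$, and divide by $2f''\not\equiv0$:
\begin{align*}
x^2f'''+xf''-\ell^2f'&=-2x(f'^2+\ell^2-1)-4wf'+16xw\\
&=-6xf'^2+4ff'+16x^2f'-16xf-2(\ell^2-1)x.
\end{align*}
This is the equation in (\ref{f}).

For uniqueness, insert $f=\sum_{j\ge1}f_jx^j$ in the last display. The
coefficient of $x^{m-1}$ is $m\bigl((m-1)^2-\ell^2\bigr)f_m$ on the left, and
involves only $f_1,\dots,f_{m-1}$ on the right. So the prescribed
coefficients $f_1,\dots,f_{\ell+1}$ determine all the others.
\end{proof}

\section{The Painlev\'e equations for the unitary group}

Permutations and words can be treated together. Set
$$(G,\ep,\delta)=(g,\,0,\,1)\ \mbox{ in case (ii)},\qquad
(G,\ep,\delta)=(-h',\,1,\,-\ell-k)\ \mbox{ in case (iii)},$$
and in both cases
\begin{gather*}
v=\int_0^xuG'(u)\,du,\qquad D=G(G-1),\\
A=\ell(G-1)-\ep v,\qquad B=\ell(G-1)+\ep\bigl((2G-1)v-2xD\bigr).
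\end{gather*}
In case (ii), $AB=\ell^2(g-1)^2$. In case (iii), $h(0)=0$ gives $v=h-xh'$, and
$$D=h'(h'+1),\qquad A=(x-\ell)h'-h-\ell,\qquad -B=(2h+x+\ell)h'+h+\ell.$$
So the equations in (\ref{g}) and (\ref{h}), multiplied by $2x^2D$ and
$-2x^2D$ respectively, both read
\begin{equation}\label{G}
2xD\,(xG')'-(2G-1)(xG')^2+4\delta xD^2=AB.
\end{equation}

\begin{proposition}\label{unit}
The functions $g$ and $h$ in (\ref{def}) solve (\ref{g}) and (\ref{h}).
\end{proposition}

\begin{proposition}\label{uniq}
Each of the problems (\ref{g}) and (\ref{h}) has at most one solution.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{unit}]
If $\ell=0$, then $J=W=1$ and $G=0$, which satisfies (\ref{G}). Let $\ell\ge1$,
and apply Theorem \ref{master} to the last two rows of Proposition
\ref{hankel}. By Proposition \ref{count}, $r$ vanishes at $0$ to order exactly
$\ell$. In particular $(\ell^2-1)r'(0)=0$, and $G$ is not constant.

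In case (ii), $H'=g$ and $H'(0)=1$. So $\kappa=1$, $r=G-1$, $w=v$, and
(\ref{sigma}) is
$$(xr')^2=\ell^2r^2-4wr(r+1).$$
In case (iii), $H=(\ell+k)h+\ell x$ and $H'(0)=-k$. So $\kappa=-k$,
$r=\delta(G-1)$, $w=\delta v$, and (\ref{sigma}) is
\begin{equation}\label{sigmaW}
(xr')^2=(\ell r+w)^2-4wr(r-k)=(\ell r-w)^2-4wr(r+\delta).
\end{equation}
In both cases, therefore,
$$\frac{(xG')^2}{D}+4\delta v=\frac{A^2}{D}.$$
Differentiate, using $v'=xG'$, $D'=(2G-1)G'$ and $A'=(\ell-\ep x)G'$, and
multiply by $D^2/G'$. The result is (\ref{G}), since
$2(\ell-\ep x)D-(2G-1)A=B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniq}]
Since $h(0)=0$, it suffices to show that $G$ is determined. First let
$\ell\ge1$, and write $\gamma=G-1=\sum_{j\ge\ell}\gamma_jx^j$, where
$\gamma_\ell\neq0$ is prescribed. With $\theta=x\,d/dx$, equation (\ref{G})
takes the form
$$2\gamma\,\theta^2\gamma-(\theta\gamma)^2-\ell^2\gamma^2
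=2\gamma(\theta\gamma)^2-2\gamma^2\theta^2\gamma-4\delta xD^2
+(AB-\ell^2\gamma^2).$$
In each of the series $\gamma,\ \theta\gamma,\ \theta^2\gamma,\ v/x$, the
coefficient of $x^j$ is a constant multiple of $\gamma_j$. The right side is
a polynomial in these series and $x$. Each of its monomials contains at
least three of the series, or two of them and a factor $x$. For $m>\ell$, the
coefficient of $x^{\ell+m}$ therefore expresses
$2m(m-\ell)\gamma_\ell\gamma_m$ in terms of $\gamma_\ell,\dots,\gamma_{m-1}$.
This determines $\gamma_m$.

If $\ell=0$, the initial condition is $G(0)=0$. Suppose that
$G=G_mx^m+\cdots$ with $m\ge1$ and $G_m\ne0$. Then the left side of (\ref{G})
starts with $-m^2G_m^2x^{2m}$, while $AB=O(x^{2m+2})$. This is impossible, so
$G=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine (\ref{def}) with Propositions \ref{count}, \ref{orth}, \ref{unit} and
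\ref{uniq}.
\end{proof}

\section{Appendix 1: Standard forms of Painlev\'e V}

The Jimbo--Miwa--Okamoto form of Painlev\'e V (\cite{JM}; see \cite[\S1]{FW})
for a function $S(t)$ is
$$(tS'')^2=\Bigl(S-tS'+2S'^2+S'\sum_{j=0}^3\nu_j\Bigr)^2
-4\prod_{j=0}^3(S'+\nu_j).$$
If $q=S-tS'$ and $e_1,\dots,e_4$ are the elementary symmetric functions of the
$\nu_j$, the right side equals
$$q^2+4qS'^2+2e_1qS'+(e_1^2-4e_2)S'^2-4e_3S'-4e_4.$$
Comparing coefficients, (\ref{sigmaO}) is this equation for
$$t=4x,\qquad S=f+\frac{\ell^2-1}8,\qquad
(\nu_j)=\tfrac14(\ell+1,\,-\ell-1,\,\ell-1,\,1-\ell),$$
and (\ref{sigmaW}) is this equation for
$$t=x,\qquad S=(\ell+k)(h+x),\qquad(\nu_j)=(0,\,0,\,-k,\,-k-\ell).$$
Finally, as noted in \cite{TW1}, the substitution $g=y/(y-1)$ turns (\ref{g})
into
$$y''=\Bigl(\frac1{2y}+\frac1{y-1}\Bigr)y'^2-\frac{y'}x
-\frac{\ell^2(y-1)^2}{2x^2y}+\frac{2y}x,$$
which is Painlev\'e V with parameters $(0,-\ell^2/2,2,0)$.

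\section{Appendix 2: The sign in part (iii)}

In the preprint of \cite{AvM}, part (iii) equates $W(x)$ with the counting
series in $x^m$, and prescribes the expansion
\begin{equation}\label{printed}
\frac{k-\ell}{k+\ell}\,x-\binom{k+\ell-1}{\ell}\frac{x^{\ell+1}}{(\ell+1)!}
+O(x^{\ell+2})
\end{equation}
for $h$. Neither can be kept literally. For $\ell=k=1$ that series is $1+x$,
whereas $W(x)=1-x$. Also, clearing denominators in (\ref{h}) and setting $x=0$,
$h(0)=0$ gives $\ell^2(h'(0)+1)^2=0$, which excludes (\ref{printed}) when
$\ell\ge1$.

The expansion (\ref{printed}) belongs to the function
$\tilde h(x)=h(-x)-2\ell x/(k+\ell)$. Replacing $x$ by $-x$ in Theorem
\ref{main}(iii) gives
\begin{align*}
\sum_{m\ge0}\frac{x^m}{m!}\,\#\{\pi\in S_{m,k}\mid\sigma(\pi)\le\ell\}
&=E_{U(\ell)}\det(1+M)^ke^{x\Tr\bar M}\\
&=\exp\Bigl(\ell x+(\ell+k)\int_0^x\frac{\tilde h(u)}u\,du\Bigr).
\end{align*}
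Here $\tilde h$ is the only series of the form (\ref{printed}) for which
$\tilde h(-x)-2\ell x/(k+\ell)$ satisfies the differential equation in
(\ref{h}).

\end{document}
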